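\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pw}[2]{\boldsymbol{#1}^{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Higher integrability with rough obstacles]{Higher integrability for the fast diffusion equation with rough obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
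\subjclass[2020]{35B65, 35K67, 35K86, 47J20}
\keywords{Fast diffusion equation, obstacle problem, higher integrability}

\begin{abstract}
We establish higher integrability of the spatial gradient for signed solutions to obstacle problems of fast diffusion type, for all $0<m\le1$. A continuous obstacle needs no derivative at all: H\"older continuity in space suffices, and no weaker modulus does. For obstacles with a gradient, a one-sided bound on the distributional time derivative is enough. If $m<\frac{n-2}{n+2}$, the solution has to be integrable to some power larger than $1+m$, and this assumption cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the obstacle problem for equations modelled on
\begin{equation}\label{model}
 \partial_tu-\Delta\pw um=0\quad\text{in }\Omega_T:=\Omega\times(0,T),\qquad \pw um:=|u|^{m-1}u,
\end{equation}
in the fast diffusion range $0<m\le1$. Solutions may change sign and be unbounded. We work with the general equation
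\begin{equation}\label{eq}
 \partial_tu-\Div\mathbf A(x,t,u,D\pw um)=g-\Div F,
\end{equation}
whose vector field has linear growth and is merely measurable in $(x,t)$. The constraint $u\ge\psi$ turns \eqref{eq} into a variational inequality. The gradient $D\pw um$ of a solution is square integrable by definition. We ask for which $m$ and for which obstacles $\psi$ it belongs to $L^{2+\tau}_\loc$ with some $\tau>0$.

Results of this kind originate with Gehring \cite{Ge} and Meyers \& Elcrat \cite{ME}. They were carried over to parabolic systems by Giaquinta \& Struwe \cite{GSt} and Kinnunen \& Lewis \cite{KL1}, and to parabolic obstacle problems in \cite{BS}. For the porous medium equation with $m>1$, the first result is due to Gianazza \& Schwarzacher \cite{GS1}; see \cite{BDKS} for systems. The fast diffusion case was settled in \cite{GS2,BDS} above the critical exponent
\[
 m_c:=\tfrac{(n-2)_+}{n+2}.
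\]
B\"ogelein, Duzaar, Gianazza \& Liao \cite{BDGL1} reached $m\le m_c$, without an obstacle, for solutions in $L^r_\loc$ with $n(m-1)+2r>0$; compare \cite{BDGL2} for the $p$-Laplacian.

The obstacle problem for the porous medium equation was formulated in \cite{BLS}, and higher integrability for $m\ge1$ was obtained in \cite{CS1}. The work closest to ours is that of Cho \& Scheven \cite{CS2}. For $m_c<m\le1$, and under the assumption
\begin{equation}\label{CS}
 |F|^2+|g|^{1+m}+|D\pw\psi m|^2+|\partial_t\pw\psi m|^{\frac{1+m}m}\in L^{1+\frac\gamma2}_\loc(\Omega_T),
\end{equation}
they prove $D\pw um\in L^{2+\tau}_\loc$ with $\tau=\min\{\tau_o,\gamma,\frac{4m}{1+m}+\frac4n-2\}$, where $\tau_o$ is a structural constant. Independently, Li \cite{Li} treated non-negative bounded solutions with Lipschitz obstacles. For obstacles without derivatives there are results on existence and continuity \cite{KLS,MS}, but we know of no gradient estimate beyond $L^2$.

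We improve the theorem of \cite{CS2} in three respects.
\begin{itemize}
\item \emph{The obstacle.} If $\pw\psi m$ is continuous, and $\alpha$-H\"older continuous in $x$, no derivative of it is needed. The gain is then limited only by a structural constant and by $\tau<\frac\alpha{1-\alpha}$. The latter bound is sharp, and every modulus of continuity that is not of H\"older type admits a counterexample. Alternatively, the condition on $\partial_t\pw\psi m$ in \eqref{CS} can be replaced by a one-sided bound $\partial_t\psi\le h-\Div H$. It cannot simply be deleted.
\item \emph{The range.} All $0<m\le1$ are covered. For $m\ge m_c$, including the critical case, nothing more is assumed on $u$. For $m<m_c$ we need $u\in L^r_\loc$ for some $r>1+m$, and this cannot be omitted.
\item \emph{The exponent.} The restriction $\tau\le\frac{4m}{1+m}+\frac4n-2$, which degenerates at $m_c$ if $n\ge2$, disappears.
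\end{itemize}

We close the introduction with an outline of the argument, which uses neither intrinsic cylinders nor a reverse H\"older inequality. On each time slice we approximate $\pw um$ by a $\lambda$-Lipschitz function $w$ that minimizes an integral $\int E(u,\psi,w)\dd x$. By minimality, the time dependence of $w$ does not enter the evolution of the minimal value. This gives the energy estimate of Section~\ref{sec:energy}. In Section~\ref{sec:lip} we show that $w=\pw um$ wherever the spatial maximal function of the gradient is small compared with $\lambda$. To achieve this for every $m$, we modify the usual boundary term so that $w$ hardly reacts to high peaks of $u$. Integration with respect to $\lambda$ then yields the result in Section~\ref{sec:hi}. Testing with Lipschitz truncations is an idea from \cite{AF,Le,KL2}, where the truncations are built by extension. Projections onto sets defined by a gradient constraint are also classical \cite{BrS}.

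The obstacle enters in one of two ways. If it is H\"older continuous, then $w$ automatically lies above it up to an error of order $\lambda^{-\alpha/(1-\alpha)}$. Under the one-sided bound, we add to $E$ a penalty obtained by reflecting $w$ at the obstacle. The counterexamples are given in Section~\ref{sec:ex}.

\section{Notation and the main result}

\subsection{Notation}
Since all results are local, we take $\Omega\subset\R^n$, $n\ge1$, to be a bounded domain. We write $\pw ak:=|a|^{k-1}a$ and use throughout the abbreviations
\[
 p:=\tfrac1m\ge1,\qquad v:=\pw um,\qquad \Psi:=\pw\psi m .
\]
Thus $|u|^{1+m}=|v|^{1+p}$, and $1+m$ and $1+p$ are conjugate exponents. Our cylinders are
\[
 Q_\varrho(z_o):=B_\varrho(x_o)\times\Lambda_\varrho(t_o),\qquad \Lambda_\varrho(t_o):=(t_o-\varrho^{1+p},t_o+\varrho^{1+p}).
\]
Double integrals are taken with respect to $\dd x\dd t$, over $\Omega_T$ unless stated otherwise. We use the spaces
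\[
 \cX:=L^2(0,T;W^{1,2}(\Omega))\cap L^{1+p}(\Omega_T),\qquad
 \cW:=\{V\in\cX:\partial_tV\in L^{1+p}(\Omega_T)\}
\]
with their natural norms. A \emph{cut-off function} is a product $\phi=\zeta(t)\eta(x)$ of non-negative Lipschitz functions with compact supports in $(0,T)$ and $\Omega$.

\subsection{Assumptions and statement of the results}
Let $F\in L^2(\Omega_T,\R^n)$ and $g\in L^{1+m}(\Omega_T)$. The vector field $\mathbf A$ is a Carath\'eodory function with
\begin{equation}\label{struc}
 \mathbf A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^2,\qquad|\mathbf A(x,t,u,\xi)|\le L|\xi|,
\end{equation}
where $0<\nu\le L$. We abbreviate $\mathbf A:=\mathbf A(x,t,u,Dv)$. To have enough comparison functions, we always suppose that
\begin{equation}\label{approx}
 \inf_{V\in\cW}\|V-\Psi\|_{L^\infty(\Omega_T)}=0 .
\end{equation}
This holds if $\Psi\in\cW$, as in \cite{CS2}, and for every $\psi\in C^0(\overline{\Omega_T})$. It implies $\psi\in C^0([0,T];L^{1+m}(\Omega))$. The assumption is purely qualitative: no modulus of continuity in time enters our estimates. The notion of solution is that of \cite{BLS,CS2}.

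\begin{definition}
A function $u\in C^0([0,T];L^{1+m}(\Omega))$ with $v\in\cX$ and $u\ge\psi$ a.e.\ is a \emph{local weak solution} of the obstacle problem if
\begin{multline}\label{VI}
 \iint\Big[\partial_t\phi\big(\tfrac1{1+m}|u|^{1+m}-uV\big)-\phi u\,\partial_tV\Big]\\
 +\iint(\mathbf A-F)\cdot D\big(\phi(V-v)\big)\ge\iint g\phi(V-v)
\end{multline}
for every cut-off function $\phi$ and every $V\in\cW$ with $V\ge\Psi$.
\end{definition}

We consider two alternative hypotheses on the obstacle.
\begin{itemize}
\item[(A)] $D\Psi\in L^2(\Omega_T,\R^n)$, and $\partial_t\psi\le h-\Div H$ in the sense of distributions, with some $h\in L^{1+m}(\Omega_T)$ and $H\in L^2(\Omega_T,\R^n)$. In this case we put
\[
 G:=|F|^2+|g|^{1+m}+|D\Psi|^2+|H|^2+|h|^{1+m},\qquad K:=0.
\]
\item[(B)] $\Psi$ is bounded, and $|\Psi(x,t)-\Psi(y,t)|\le[\Psi]_\alpha|x-y|^\alpha$ for all $x,y,t$, with some $\alpha\in(0,1)$. In this case we put, for a given radius $R$,
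\[
 G:=|F|^2+|g|^{1+m},\qquad K:=\sup|\Psi|+R^\alpha[\Psi]_\alpha,\qquad\tau_\alpha:=\tfrac\alpha{1-\alpha}.
\]
\end{itemize}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $0<m\le1$. There is $\tau_o=\tau_o(n,m,\nu,L)\in(0,1]$ with the following property. Let $u$ be a local weak solution, where the obstacle satisfies \eqref{approx} and either \textup{(A)} or \textup{(B)}. Let $\tau\in(0,\tau_o]$ and $G\in L^{1+\tau/2}_\loc(\Omega_T)$. If $m<m_c$, assume also $|u|^{1+m}\in L^{1+\tau/2}_\loc(\Omega_T)$.
\begin{enumerate}
\item[(i)] In case \textup{(A)}, and in case \textup{(B)} if $\tau<\tau_\alpha$, we have $|D\pw um|\in L^{2+\tau}_\loc(\Omega_T)$. Moreover, whenever $Q_{2R}(z_o)\Subset\Omega_T$ and $R\le1$,
\begin{equation}\label{main}
 \iint_{Q_R(z_o)}|D\pw um|^{2+\tau}
 \le c\iint_{Q_{2R}(z_o)}\Big[\Big(\frac{|u|^m+K}R\Big)^2+\Big(\frac{|u|^m+K}R\Big)^{\frac{1+m}m}+G\Big]^{1+\frac\tau2}.
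\end{equation}
The constant depends on $n,m,\nu,L$, and in case \textup{(B)} also on $\alpha,\tau$.
\item[(ii)] In case \textup{(B)} with $\tau=\tau_\alpha<\tau_o$, the function $|D\pw um|$ belongs locally to the weak Lebesgue space $L^{\frac{2-\alpha}{1-\alpha},\infty}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $m\ge m_c$, $\Psi\in\cW$, and \eqref{CS} holds. Then $|\Psi|^{1+p}\in L^{1+\gamma/2}_\loc$, by \eqref{GN} below with $q=2+\gamma$, applied after multiplication by a cut-off function. Hypothesis (A) holds with $H=0$ and $h=p|\Psi|^{p-1}\partial_t\Psi$, and Young's inequality gives $|h|^{1+m}\le c(|\Psi|^{1+p}+|\partial_t\Psi|^{1+p})$. So we recover the higher integrability of \cite{CS2}, now with $\tau=\min\{\tau_o,\gamma\}$. Our estimate is of Caccioppoli type rather than of reverse H\"older type, and it contains no scaling deficit. As in \cite{CS2}, the number $\tau_o$ is not explicit. Note that (A) allows every obstacle that is non-increasing in time and satisfies \eqref{approx} and $D\Psi\in L^2$.
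\end{remark}

The second theorem shows that the hypotheses cannot be relaxed in the obvious ways.

\begin{theorem}\label{thm:sharp}
\textup{(i)} Let $0<m\le1$, and let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, increasing and concave with $\omega(0)=0$. There is an obstacle $\psi\in C^0(\overline{\Omega_T})$ with
\[
 |\Psi(x,t)-\Psi(y,t)|\le c\,\omega(|x-y|),\qquad|D\Psi|\in\bigcap_{q<\infty}L^q(\Omega_T),\qquad\partial_t\psi\in L^1(\Omega_T),
\]
and a continuous solution $u$ of the obstacle problem for \eqref{model}, such that $|D\pw um|\notin L^{2+\tau}_\loc$ for every $\tau>0$ with
\begin{equation}\label{bad}
 \limsup_{r\downarrow0}\omega(r)^{1+\tau}r^{-\tau}=\infty.
\end{equation}

\textup{(ii)} Let $0<m<m_c$ and $\psi=0$. There are a vector field $\mathbf A=a(x)\xi$ with \eqref{struc}, bounded data $F,g$, and a local weak solution such that $|D\pw um|\notin L^{2+\tau}_\loc$ for every $\tau>0$.
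\end{theorem}

For $\omega(r)=r^\alpha$, condition \eqref{bad} means $\tau>\tau_\alpha$. If $\omega$ is not dominated near $0$ by a multiple of any positive power of $r$, then \eqref{bad} holds for all $\tau>0$. Hence \emph{a spatial modulus of continuity of the obstacle forces higher integrability if and only if it is of H\"older type}. The exponent $\frac{2-\alpha}{1-\alpha}$ is familiar from Riesz potentials of measures with $\mu(B_r)\le cr^{n-2+\alpha}$, see \cite{Ad}.

\section{Auxiliary material}

\subsection{An iteration lemma}
The following is a special case of \cite[Lemma 6.1]{Giu}.

\begin{lemma}\label{lem:it}
Let $A\ge0$ and $\beta>0$. If $\varphi\colon[1,\frac32]\to[0,\infty)$ is bounded and $\varphi(r)\le\frac12\varphi(s)+A(s-r)^{-\beta}$ for $1\le r<s\le\frac32$, then $\varphi(1)\le c(\beta)A$.
\end{lemma}

\subsection{Some elementary estimates}
For $k>0$ and $a,b\in\R$ we have, with $c=c(k)$,
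\begin{equation}\label{ab}
 \tfrac1c|\pw ak-\pw bk|\le(|a|+|b|)^{k-1}|a-b|\le c|\pw ak-\pw bk|,
\end{equation}
see \cite[Lemma 8.3]{Giu}. The usual boundary term is
\begin{align}\label{b}
 \fb[a,b]&:=\tfrac1{1+m}\big(|a|^{1+m}-|b|^{1+m}\big)-\pw bm(a-b)\\\nonumber
 &\phantom:=m(a-b)^2\int_0^1(1-s)|b+s(a-b)|^{m-1}\dd s .
\end{align}
It satisfies $0\le\fb[a,b]\le\fb[a,b]+\fb[b,a]=(\pw am-\pw bm)(a-b)$.

\subsection{Maximal functions}
By $M$ we denote the centered Hardy--Littlewood maximal operator on $\R^n$. It always acts on the space variable only. Poincar\'e's inequality on dyadic balls shows that, for $f\in W^{1,2}(\R^n)$ and a.e.\ $x$,
\begin{equation}\label{poinc}
 \fint_{B_\varrho(x)}|f-f(x)|\dd y\le c(n)\varrho\,M(|Df|)(x)\qquad\text{for all }\varrho>0.
\end{equation}
For $\tau\in(0,1]$ and $\ell>0$ let
\begin{equation}\label{Theta}
 \Theta(s):=s^2\min\{s,\ell\}^\tau .
\end{equation}
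Then $\Theta(ks)\le k^3\Theta(s)$ for $k\ge1$, and $\Theta'(s)\le3\Theta(s)/s$. The weak type estimate $|\{Mf>s\}|\le\frac cs\int_{\{|f|>s/2\}}|f|\dd x$ therefore gives
\begin{equation}\label{max}
 \int_{\R^n}\Theta(Mf)\dd x\le c\int_{\R^n}|f|\int_0^{2|f|}\frac{\Theta(s)}{s^2}\dd s\dd x\le c(n)\int_{\R^n}\Theta(|f|)\dd x .
\end{equation}

\subsection{Gagliardo--Nirenberg interpolation}
Let $q\ge2$, and let $z$ vanish on the lateral boundary of a cylinder $B\times\Lambda$. By \cite[Ch.~I, Prop.~3.1]{DiB},
\begin{equation}\label{GN}
 \iint_{B\times\Lambda}|z|^{q(1+\frac{1+p}n)}\le c\iint_{B\times\Lambda}|Dz|^q\,\Big(\sup_{t\in\Lambda}\int_B|z|^{1+p}\dd x\Big)^{\frac qn}.
\end{equation}
We note that $2(1+\frac{1+p}n)\ge1+p$ if and only if $m\ge m_c$.

\section{A modified boundary term and an energy estimate}\label{sec:energy}

\subsection{The integrand}
In this subsection $u\ge\psi$ and $w$ are real numbers. Fix a smooth even function $\theta$ that is non-increasing on $[0,\infty)$, equals $1$ on $[0,2]$, vanishes on $[5,\infty)$, and satisfies $|\theta'|\le\frac12$. Put
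\[
 f(s,w):=s-w\,\theta(s/w),\quad f(s,0):=s,\qquad e(u,w):=p\int_w^vf(s,w)|s|^{p-1}\dd s .
\]
With $y:=\pw wp$, define
\[
 X:=(2\psi-y-u)_+,\qquad N:=(\psi^2+y^2)^{\frac12},\qquad\Pi(u,\psi,w):=X^2N^{m-1},
\]
where $\Pi:=0$ if $X=0$. Our integrand is
\[
 E(u,\psi,w):=e(u,w)+\kappa\,\Pi(u,\psi,w).
\]
In case (A), the constant $\kappa=\kappa(m)>0$ is fixed in the next proof. In case (B) we take $\kappa=0$. Then $E$ does not depend on $\psi$, and all terms below involving $E_\psi$, $D\Psi$ or increments of $\psi$ are to be omitted. Subscripts denote partial derivatives.

\begin{lemma}\label{lem:E}
The function $E$ is of class $C^1$ on $\{u\ge\psi\}$, and the following holds with $c=c(m)$.
\begin{enumerate}
\item[(a)] $\frac1c|v-w|^{1+p}\le E\le c(|v|+|w|)^{1+p}$, and $E=E_u=E_\psi=0$ if $w=v$.
\item[(b)] $(w-v)E_w\ge0$ and $\frac1c|w|^{p-1}\min\{|v-w|,|w|\}\le|E_w|\le c|w|^{p-1}|v-w|$.
\item[(c)] $E_u$ and $E_\psi$ are Lipschitz functions of $(v,\Psi,w)$ with constant $c$. If $v\ge\Psi$ and $w$ are Sobolev functions, then a.e.\ on $\{v\ne w\}$ there is a number $a\in[\frac12,c]$ with
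\begin{align*}
 |DE_u-aDv|&\le c\big(|Dw|+\chi_{\{w<\Psi\}}|D\Psi|\big),\\
 |DE_\psi|&\le c\big(|Dv|+|Dw|+\chi_{\{w<\Psi\}}|D\Psi|\big).
\end{align*}
\item[(d)] In case \textup{(A)}, $E_\psi\ge0$ and $E_u\le c(v-\Psi)$. In case \textup{(B)}, $E_u\le\frac32(v-w)_+$.
\item[(e)] For $u'\ge\psi'$, with $E,E_u,E_\psi$ on the right evaluated at $(u,\psi,w)$,
\[
 E(u',\psi',w)\le E+E_u(u'-u)+E_\psi(\psi'-\psi)+c\,\fb[u',u]+c\,\fb[\psi',\psi].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first consider $e$. The function $f$ is smooth away from the origin, and
\[
 f(w,w)=0,\qquad f_s=1-\theta'(s/w)\in[\tfrac12,\tfrac32],\qquad f_w=-k(s/w),
\]
where $k(\xi):=\theta(\xi)-\xi\theta'(\xi)$. We have $0\le k\le4$, $k=1$ on $[-2,2]$, and $k=0$ outside $[-5,5]$. In particular $f$ is Lipschitz, and $f(s,w)/(s-w)\in[\frac12,\frac32]$. This gives (a) for $e$. Furthermore,
\[
 e_u=f(v,w),\qquad e_w=-p\int_w^vk(s/w)|s|^{p-1}\dd s .
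\]
Only $|s|\le5|w|$ contributes to the last integral, which gives the upper bound in (b). The lower bound comes from the part where $|s-w|\le\frac12|w|$. Finally,
\begin{align*}
 e(u',w)-e(u,w)-e_u(u'-u)
 &=p\int_v^{v'}\big(f(s,w)-f(v,w)\big)|s|^{p-1}\dd s\\
 &\le\tfrac32\fb[u',u],
\end{align*}
where $v'$ is the signed $m$-th power of $u'$. This proves the lemma for $\kappa=0$.

Now we turn to $\Pi$. On the set $\{X>0\}$ we have $y<\psi\le u<2\psi-y$, and hence
\begin{equation}\label{X}
 w<\Psi\le v,\qquad X\le\psi-y\le\sqrt2N,\qquad|u|\le3N .
\end{equation}
In particular $\Pi\le2N^{1+m}\le c(|v|+|w|)^{1+p}$, and $X=0$ if $w=v$. On $\{X>0\}$ we compute
\begin{gather*}
 \Pi_u=-2XN^{m-1},\qquad
 \Pi_\psi=XN^{m-1}\Big(4-(1-m)\frac{X\psi}{N^2}\Big),\\
 \Pi_y=-XN^{m-1}\Big(2+(1-m)\frac{Xy}{N^2}\Big).
\end{gather*}
By \eqref{X}, both parentheses lie in $[0,6]$. By \eqref{ab}, $(\psi-y)N^{m-1}$ is comparable to $\Psi-w$. Thus the derivatives extend continuously by zero, $\Pi_\psi\ge0$, and
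\[
 0\le-\Pi_w\le c|w|^{p-1}(v-w)_+ .
\]
So (a) and (b) remain valid for $E$.

On $\{X>0\}$, all second derivatives of $\Pi$ with respect to $(u,\psi,y)$ are bounded by $cN^{m-1}$, and $\Pi_{uu}\ge0$. The derivatives of $u,\psi,y$ with respect to $v,\Psi,w$ are bounded by $cN^{1-m}$. Hence $\Pi_u$ and $\Pi_\psi$ are Lipschitz functions of $(v,\Psi,w)$, and $\Pi_u$ is non-decreasing in $v$. Now (c) follows from the chain rule on $\{X>0\}$, and from the fact that the gradient of a Sobolev function vanishes a.e.\ on its zero set.

For $u=\psi$ we have $\Pi_u\le-\frac1c(\Psi-w)_+$ and $e_u\le\frac32(\Psi-w)_+$. We fix $\kappa(m)$ so large that $E_u\le0$ for $u=\psi$. Then (d) follows from the Lipschitz continuity.

For (e), let $(u_s,\psi_s)$, $0\le s\le1$, be the segment from $(u,\psi)$ to $(u',\psi')$. Along it, $\Pi_u$ and $\Pi_\psi$ are absolutely continuous. By \eqref{X} and $m\le1$, the second derivative of $s\mapsto\Pi(u_s,\psi_s,w)$ is at most
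\[
 c|u_s|^{m-1}(u'-u)^2+c|\psi_s|^{m-1}(\psi'-\psi)^2
\]
almost everywhere. Taylor's formula and \eqref{b} complete the proof.
\end{proof}

\subsection{Differences in time}
From now on, $u$ is a local weak solution. For $\varphi$ with compact support in $\Omega_T$, in $\cX$ and in $\cW$ respectively, let
\[
 \cA(\varphi):=\iint\big[(\mathbf A-F)\cdot D\varphi-g\varphi\big],\qquad\cL(\varphi):=\cA(\varphi)-\iint u\,\partial_t\varphi .
\]
These functionals are continuous in the respective norms, and \eqref{VI} reads
\begin{equation}\label{VI2}
 \cA(\phi v)-\tfrac1{1+m}\iint|u|^{1+m}\partial_t\phi\le\cL(\phi V).
\end{equation}
For small $\sigma>0$ we write
\[
 \Delta_\sigma u:=\frac{u(t+\sigma)-u(t)}\sigma,\qquad[\varphi]_\sigma:=\frac1\sigma\int_{t-\sigma}^t\varphi(s)\dd s .
\]
If $\varphi\in\cX$ has compact support, then $[\varphi]_\sigma\in\cW$ and
\begin{equation}\label{stek}
 \iint\varphi\,\Delta_\sigma u=\cL([\varphi]_\sigma)-\cA([\varphi]_\sigma).
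\end{equation}
The next lemma replaces the chain rule in time. Convexity is used in the spirit of \cite{AL}.

\begin{lemma}\label{lem:time}
We have $\cL(\varphi)\ge0$ for $\varphi\ge0$. For every cut-off function $\phi$,
\begin{equation}\label{qv}
 \lim_{\sigma\downarrow0}\frac1\sigma\iint\phi\,\fb[u(t+\sigma),u(t)]=0 .
\end{equation}
If $\varphi\in\cX$ satisfies $\varphi\le c_1(v-\Psi)+d$ with constants $c_1,d\ge0$, then
\begin{equation}\label{tu}
 \limsup_{\sigma\downarrow0}\iint\phi\varphi\,\Delta_\sigma u\le-\cA(\phi\varphi)+d\,\cL(\phi).
\end{equation}
In case \textup{(A)}, \eqref{qv} also holds with $\psi$ in place of $u$, and for $0\le\varphi\in\cX$,
\begin{equation}\label{tpsi}
 \limsup_{\sigma\downarrow0}\iint\phi\varphi\,\Delta_\sigma\psi\le\iint\big[H\cdot D(\phi\varphi)+h\phi\varphi\big].
\end{equation}
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $V\in\cW$ with $\Psi-\eps\le V\le\Psi$, using \eqref{approx}. Let $0\le\varphi\in\cW$ have compact support. We use $V+\eps+k\varphi$ in \eqref{VI2}, with a cut-off function equal to $1$ on that support. Letting $k\to\infty$ gives $\cL(\varphi)\ge0$.

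By the definition of $\fb$,
\[
 \iint\phi v\,\Delta_\sigma u+\frac1\sigma\iint\phi\,\fb[u(t+\sigma),u(t)]
 =\tfrac1{1+m}\iint\phi\,\Delta_\sigma|u|^{1+m},
\]
and the right-hand side tends to $-\frac1{1+m}\iint|u|^{1+m}\partial_t\phi$. We combine this with \eqref{stek}, with \eqref{VI2} for $V+\eps$, and with $[\phi V]_\sigma\to\phi V$ in $\cW$. The result is
\[
 \limsup_{\sigma\downarrow0}\Big\{\cL\big([\phi(v-V)]_\sigma\big)+\frac1\sigma\iint\phi\,\fb[u(t+\sigma),u(t)]\Big\}\le\eps\,\cL(\phi).
\]
Both terms in braces are non-negative and $\eps$ is arbitrary, so \eqref{qv} follows. Since $\varphi\le c_1(v-V)+d$, positivity of $\cL$ also gives $\limsup_{\sigma\downarrow0}\cL([\phi\varphi]_\sigma)\le(c_1\eps+d)\cL(\phi)$. In view of \eqref{stek}, this proves \eqref{tu}.

In case (A), put $\cA'(\varphi):=\iint(H\cdot D\varphi+h\varphi)$ and $\cL'(\varphi):=\cA'(\varphi)+\iint\psi\,\partial_t\varphi$. By hypothesis and mollification, $\cL'(\varphi)\ge0$ for all non-negative $\varphi\in\cW$ with compact support. The counterpart of \eqref{stek} is
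\[
 \iint\varphi\,\Delta_\sigma\psi=\cA'([\varphi]_\sigma)-\cL'([\varphi]_\sigma),
\]
which yields \eqref{tpsi}. We also apply this identity to $\varphi_\sigma:=\phi\,(\Psi(t+\sigma)-\Psi(t))$. We have $\varphi_\sigma\to0$ in $\cX$, and
\[
 \varphi_\sigma+\eps\phi\ge\phi\,(V(t+\sigma)-V(t)),
\]
where the right-hand side tends to $0$ in $\cW$. Hence $\limsup_{\sigma\downarrow0}\iint\varphi_\sigma\Delta_\sigma\psi\le\eps\cL'(\phi)$. Since $\frac1\sigma\phi\,\fb[\psi(t+\sigma),\psi(t)]\le\varphi_\sigma\Delta_\sigma\psi$, we obtain \eqref{qv} for $\psi$.
\end{proof}

\subsection{The energy estimate}
Let $\zeta\eta$ be a cut-off function with $\eta\le1$. We set
\[
 \tilde u:=\eta^pu,\qquad\tilde\psi:=\eta^p\psi,\qquad\tilde v:=\eta v,\qquad\tilde\Psi:=\eta\Psi,
\]
extended by zero to $\R^n$. By continuity, $\tilde u(t)\ge\tilde\psi(t)$ a.e.\ for every $t$. We define
\[
 I_t(w):=\int_{\R^n}E(\tilde u(t),\tilde\psi(t),w)\dd x .
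\]

\begin{lemma}\label{lem:energy}
Let $\cK\ni0$ be a set of measurable functions on $\R^n$. Let $w$ be a measurable function on $\R^n\times[0,T]$, with $w|_{\Omega_T}\in\cX$, such that $w(t)$ minimizes $I_t$ in $\cK$ for every $t$. Suppose that $|Dw|\le\lambda$ a.e.\ on $\mathcal O:=\Omega_T\cap\{w\ne\tilde v\}$, where $\lambda\ge0$. In case \textup{(B)} suppose that $w\ge\tilde\Psi-d$ with $d\ge0$, and in case \textup{(A)} let $d=0$. Put
\[
 \Phi(t):=I_t(w(t)),\qquad W:=|\tilde v|+|w|,\qquad P:=\eta^p(\lambda+G^{\frac12})+\eta^{p-1}|D\eta|W .
\]
Then, with $c=c(n,m,\nu,L)$,
\begin{multline}\label{energy}
 -\int_0^T\zeta'\Phi\dd t+\frac\nu2\iint_{\mathcal O}\zeta\eta^{1+p}|Dv|^2\\
 \le c\iint_{\mathcal O}\zeta\Big[(|Dv|+G^{\frac12})P+\eta^pW^{1+p}\Big]+\tfrac32d\,\cL(\zeta\eta^p).
\end{multline}
\end{lemma}

\begin{proof}
The function $\Phi$ is bounded because $0\in\cK$. Let $E_u$ and $E_\psi$ be evaluated at $(\tilde u,\tilde\psi,w)$. They belong to $\cX$ by Lemma~\ref{lem:E}\,(a),(c). By minimality, $\Phi(t+\sigma)\le I_{t+\sigma}(w(t))$. Thus Lemma~\ref{lem:E}\,(e) gives
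\begin{multline*}
 \Delta_\sigma\Phi(t)\le\int_\Omega\eta^p\big(E_u\Delta_\sigma u+E_\psi\Delta_\sigma\psi\big)\dd x\\
 +\frac c\sigma\int_\Omega\eta^{1+p}\big(\fb[u(t+\sigma),u(t)]+\fb[\psi(t+\sigma),\psi(t)]\big)\dd x .
\end{multline*}
By Lemma~\ref{lem:E}\,(d), we have $E_\psi\ge0$ and $E_u\le c(v-\Psi)+\frac32d$ in both cases. We multiply by $\zeta$, integrate, and let $\sigma\downarrow0$. Lemma~\ref{lem:time} yields
\begin{multline*}
 -\int_0^T\zeta'\Phi\dd t\le\iint\zeta\Big[(F-\mathbf A)\cdot D(\eta^pE_u)+H\cdot D(\eta^pE_\psi)\\
 +\eta^p(gE_u+hE_\psi)\Big]+\tfrac32d\,\cL(\zeta\eta^p).
\end{multline*}
Outside $\mathcal O$, the functions $E_u,E_\psi$ and their gradients vanish a.e. On $\mathcal O$ we have $|E_u|+|E_\psi|\le cW$. Moreover $\eta^p|v|\le\eta^{p-1}W$, and $\eta^p|\Psi|\le\eta^{p-1}W$ wherever $w<\tilde\Psi$, because $\tilde\Psi\le\tilde v$. Therefore Lemma~\ref{lem:E}\,(c) implies
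\[
 |D(\eta^pE_u)-a\eta^{1+p}Dv|\le cP,\qquad|D(\eta^pE_\psi)|\le c\big(\eta^{1+p}|Dv|+P\big),
\]
with $\frac12\le a\le c$. By Young's inequality, $|gE_u+hE_\psi|\le c(G+W^{1+p})$. Now \eqref{energy} follows from \eqref{struc} and $\eta^pG^{1/2}\le P$.
\end{proof}

\section{A Lipschitz truncation by minimization}\label{sec:lip}
For $\lambda>0$, let $\cK_\lambda$ be the set of $\lambda$-Lipschitz functions on $\R^n$. We keep the notation of the last subsection.

\begin{lemma}\label{lem:lip}
There is a bounded measurable function $w$ on $\R^n\times[0,T]$ such that $w(t)$ minimizes $I_t$ in $\cK_\lambda$ for every $t$, and the following holds with $c=c(n,m)$.
\begin{enumerate}
\item[(a)] If $\varphi\in\cK_\lambda$ and $\varphi\le\tilde v(t)$ a.e., then $\varphi\le w(t)$.
\item[(b)] $|w|\le cM\tilde v$.
\item[(c)] $w=\tilde v$ a.e.\ on the set $\{cM(|D\tilde v|)\le\lambda\}$.
\end{enumerate}
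\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E}\,(a), the functions in $\cK_\lambda$ with $I_t\le I_t(0)$ are bounded in $L^{1+p}(\R^n)$, uniformly in $t$. Being $\lambda$-Lipschitz, they are also uniformly bounded. By the Arzel\`a--Ascoli theorem and Fatou's lemma, the minimizers form a non-empty set that is compact under locally uniform convergence. Since
\[
 I_t(\max\{w_1,w_2\})+I_t(\min\{w_1,w_2\})=I_t(w_1)+I_t(w_2),
\]
this set is closed under taking maxima. Thus it has a largest element, which we call $w(t)$.

If $t_j\to t$ and $w(t_j)\to\bar w$ locally uniformly, then
\[
 I_t(\bar w)\le\liminf I_{t_j}(w(t_j))\le\lim I_{t_j}(w(t))=I_t(w(t)),
\]
because $\tilde u$ and $\tilde\psi$ are continuous in time with values in $L^{1+m}$. So $\bar w\le w(t)$. Consequently $w$ is upper semicontinuous, and hence measurable. For $\varphi$ as in (a), Lemma~\ref{lem:E}\,(b) gives $I_t(\max\{w(t),\varphi\})\le I_t(w(t))$, which proves (a).

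We now fix $t$ and omit it. We claim that there is $\delta=\delta(n,m)>0$ such that, for all $x_o\in\R^n$, $a\in\R$ and $\varrho_o\ge0$,
\begin{equation}\label{claim}
 \fint_{B_\varrho(x_o)}|\tilde v-a|\dd x\le\delta\lambda\varrho\ \text{ for all }\varrho>\varrho_o
 \quad\Longrightarrow\quad|w(x_o)-a|\le\lambda\varrho_o .
\end{equation}
Then (b) follows with $a=0$ and $\varrho_o=M\tilde v(x_o)/(\delta\lambda)$, and (c) follows from \eqref{poinc} with $a=\tilde v(x_o)$ and $\varrho_o=0$.

To prove \eqref{claim}, suppose that $w(x_o)>a+\lambda\varrho_o$. The opposite case is symmetric, since we only use minimality and Lemma~\ref{lem:E}\,(b). The set
\[
 \{x:w(x)\ge a+\tfrac\lambda2|x-x_o|\}
\]
is compact and contains a ball around $x_o$ of radius larger than $\frac23\varrho_o$. Let $x_1$ be a point of this set farthest from $x_o$. Put $\varrho:=|x_1-x_o|$ and $l:=\lambda\varrho$. Then $4\varrho>\varrho_o$ and $w(x_1)=a+\frac l2$. Consider
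\[
 \varphi(x):=a+\tfrac l8+\lambda(|x-x_o|-2\varrho)_+\in\cK_\lambda .
\]
Outside $B:=B_{4\varrho}(x_o)$ we have $\varphi\ge a+\frac\lambda2|x-x_o|>w$, and inside $B$ we have $w\le a+6l$. By minimality,
\begin{equation}\label{comp}
 0\ge I_t(w)-I_t(\min\{w,\varphi\})=\int_{B\cap\{w>\varphi\}}\int_{\varphi(x)}^{w(x)}E_w(\tilde u,\tilde\psi,s)\dd s\dd x .
\end{equation}
Here $a\le s\le a+6l$. By Lemma~\ref{lem:E}\,(b), the negative part of the integrand is at most $c(|a|+l)^{p-1}|\tilde v-a|$. Its integral is therefore at most
\[
 c\,\delta\,(|a|+l)^{p-1}l^2\varrho^n .
\]

On $B':=B_{\varrho/8}(x_1)$ we have $\varphi=a+\frac l8$ and $w\ge a+\frac{3l}8$. If $\delta$ is small, Chebyshev's inequality shows that $\tilde v\le a+\frac l8$ on at least half of $B'$. The set of $s\in[a+\frac l4,a+\frac{3l}8]$ with $|s|\ge\frac l{32}$ has measure at least $\frac l{16}$, and on it $|s|\ge\frac1c(|a|+l)$. For these $x$ and $s$, Lemma~\ref{lem:E}\,(b) gives $E_w\ge\frac1c(|a|+l)^{p-1}l$. So the integral of the positive part is at least
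\[
 \tfrac1c(|a|+l)^{p-1}l^2\varrho^n .
\]
For small $\delta=\delta(n,m)$ this contradicts \eqref{comp}.
\end{proof}

\section{Proof of the higher integrability}\label{sec:hi}

\subsection{Integrability of the solution}
We first show, by a De Giorgi type iteration, that the additional assumption on $u$ holds automatically for $m\ge m_c$.

\begin{lemma}\label{lem:u}
If $m\ge m_c$ and $G\in L^q_\loc(\Omega_T)$ with $q>1$, then $|u|^{1+m}\in L^q_\loc(\Omega_T)$.
\end{lemma}

\begin{proof}
Fix $Q_{2\varrho}\Subset\Omega_T$. Let $k_o\ge1$, and in case (B) also $k_o\ge\sup|\Psi|$. For $j\ge1$ put
\[
 \varrho_j:=\varrho(1+\tfrac1j),\qquad k_j:=2^jk_o,\qquad S_j:=Q_{\varrho_j}\cap\{|v|>k_j\},\qquad Y_j:=\iint_{S_j}|v|^{1+p}.
\]
The constants $C$ below are independent of $j$ and $k_o$. With $\beta:=(1+p)(q-1)$, distinguishing whether or not $G\le k_j^{1+p}$, we find $\iint_{S_j}G\le Y_j+Ck_j^{-\beta}$.

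Let $B_j$ be the ball of radius $\frac12(\varrho_j+\varrho_{j+1})$. Choose $\eta$ with $\eta=1$ on $B_j$, $\eta=0$ outside $B_{\varrho_j}$, and $|D\eta|\le Cj^2$. We apply Lemma~\ref{lem:energy} with $\cK=\{|w|\le k_j\}$. By Lemma~\ref{lem:E}\,(b), a minimizer is $w=\max\{-k_j,\min\{\tilde v,k_j\}\}$, and we can take $\lambda=d=0$. Since $P\le\eta^p(G^{1/2}+2|D\eta||v|)$, the term $|Dv|P$ can be absorbed by Young's inequality.

We let $\zeta$ rise from $0$ to $1$ between the initial times of $Q_{\varrho_j}$ and $Q_{\varrho_{j+1}}$, and drop to $0$ on a shrinking interval around a time in $\Lambda_{\varrho_{j+1}}$. We use Lemma~\ref{lem:E}\,(a), and $|v|^2\le|v|^{1+p}$ on $S_j$. For $z:=(|v|-k_j)_+$ this gives
\[
 \operatorname*{ess\,sup}_{t\in\Lambda_{\varrho_{j+1}}}\int_{B_j}z^{1+p}\dd x+\iint_{B_j\times\Lambda_{\varrho_{j+1}}}|Dz|^2\le Cj^4\big(Y_j+k_j^{-\beta}\big).
\]
On $S_{j+1}$ we have $1\le z\le|v|\le2z$. Since $m\ge m_c$, it follows that $|v|^{1+p}\le Cz^{2(1+\frac{1+p}n)}$ there. We apply \eqref{GN}, with exponent $2$, to $z$ times a spatial cut-off function between $B_{\varrho_{j+1}}$ and $B_j$. This yields
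\begin{equation}\label{rec}
 Y_{j+1}\le Cj^{12}\big(Y_j+k_j^{-\beta}\big)^{1+\frac2n}.
\end{equation}
Fix $\eps>0$ so small that $Cj^{12}(2\eps2^{-j\beta})^{1+\frac2n}\le\eps2^{-(j+1)\beta}$ for all $j\ge1$. Then fix $k_o$ so large that $k_o^{-\beta}\le\eps$ and $Y_1\le\eps2^{-\beta}$. By induction, $Y_j\le\eps2^{-j\beta}$ for all $j$. Inserting this once more into \eqref{rec}, we get $\sum_j2^{j\beta}Y_j<\infty$. Hence $|v|^{1+p+\beta}=|u|^{(1+m)q}$ is integrable on $Q_\varrho$.
\end{proof}

\subsection{Estimate on upper level sets}
We now prove Theorem~\ref{thm:main}. Replace $v$ by $R^{-1}v(x_o+Rx,t_o+R^{1+p}t)$, and likewise $\Psi$. This preserves \eqref{struc} and the size of the gradients, replaces $K$ by $K/R$, and multiplies $g$ and $h$ by $R\le1$. So we may assume $R=1$ and $z_o=0$. We put
\[
 \cD:=\big[(|v|+K)^2+(|v|+K)^{1+p}+G\big]^{\frac12}.
\]
By Lemma~\ref{lem:u} if $m\ge m_c$, and by assumption otherwise, $\cD\in L^{2+\tau}(Q_2)$.

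Let $1\le r<s\le\frac32$. Choose $\zeta$ and $\eta$ with values in $[0,1]$, equal to $1$ on $\Lambda_r$ and $B_r$, vanishing outside $\Lambda_s$ and $B_s$, and with $|\zeta'|,|D\eta|\le\frac2{s-r}$. On $\R^n\times\Lambda_s$ define
\[
 Z:=M\big(|Dv|\chi_{B_s}\big),\qquad\Gamma:=\frac1{s-r}M\big(\cD\chi_{B_2}\big).
\]
For $\lambda>0$, let $w$ be the function from Lemma~\ref{lem:lip}. Since $M(|D\tilde v|)\le Z+2\Gamma$, part (c) of that lemma shows that, up to a null set,
\[
 \{w\ne\tilde v\}\subset\{Y>\lambda\},\qquad Y:=c_1(Z+\Gamma),
\]
with $c_1=c_1(n,m)\ge1$. By part (b) and Jensen's inequality,
\[
 W+W^{\frac{1+p}2}\le c(s-r)\Gamma .
\]
Therefore $P\le c(\lambda+\Gamma)\chi_{B_s}$. By Lemma~\ref{lem:E}\,(a), also $|\zeta'|\Phi\le c\int_{\{Y>\lambda\}}\Gamma^2\dd x$. On the other hand, $Q_r\cap\{|Dv|>\lambda\}\subset\{w\ne\tilde v\}$ up to a null set, because $|Dw|\le\lambda$. Thus Lemma~\ref{lem:energy} gives
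\begin{equation}\label{level}
 \iint_{Q_r\cap\{|Dv|>\lambda\}}|Dv|^2\le c\iint_{\{Y>\lambda\}}Y(\lambda+\Gamma)+c\,d_\lambda\,\cL(\zeta\eta^p),
\end{equation}
with $c=c(n,m,\nu,L)$. Here $d_\lambda=0$ in case (A), while in case (B) it is any non-negative number with $w\ge\tilde\Psi-d_\lambda$.

\subsection{The contribution of a H\"older continuous obstacle}
Assume (B). With $K':=cK/(s-r)$ we have
\[
 |\tilde\Psi(x,t)-\tilde\Psi(y,t)|\le K'\min\{1,|x-y|^\alpha\}.
\]
The function $\varphi(x):=\inf_y\{\tilde\Psi(y,t)+\lambda|x-y|\}$ belongs to $\cK_\lambda$ and lies below $\tilde\Psi(t)\le\tilde v(t)$. By Lemma~\ref{lem:lip}\,(a), we can take
\[
 d_\lambda:=\sup_{\varrho>0}\big(K'\min\{1,\varrho^\alpha\}-\lambda\varrho\big)\le K'\min\{1,(K'/\lambda)^{\tau_\alpha}\}.
\]
Let $\phi_o$ be a cut-off function supported in $Q_2$, with $\phi_o=1$ on $Q_{3/2}$ and $|D\phi_o|^2\le c\phi_o$. By Young's inequality,
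\begin{align*}
 K\cL(\phi_o)&\le\frac\nu4\iint\phi_o|Dv|^2+c\iint_{Q_2}\cD^2,\\
 \cA(\phi_ov)-\tfrac1{1+m}\iint|u|^{1+m}\partial_t\phi_o&\ge\frac\nu2\iint\phi_o|Dv|^2-c\iint_{Q_2}\cD^2 .
\end{align*}
Hence \eqref{VI2} with $V\equiv K$ gives $\iint\phi_o|Dv|^2\le c\iint_{Q_2}\cD^2$, and then $K\cL(\phi_o)\le c\iint_{Q_2}\cD^2$. Since $\cL(\zeta\eta^p)\le\cL(\phi_o)$, we arrive at
\begin{equation}\label{mass}
 d_\lambda\,\cL(\zeta\eta^p)\le\frac{c}{(s-r)^{1+\tau_\alpha}}\min\{1,(K/\lambda)^{\tau_\alpha}\}\iint_{Q_2}\cD^2,
\end{equation}
where $c$ also depends on $\alpha$.

\subsection{The gradient estimate}
Let $0<\tau\le\tau_o\le1$ and $\ell>0$, and let $\Theta$ be as in \eqref{Theta}. We multiply \eqref{level} by $\tau\lambda^{\tau-1}$ and integrate over $(0,\ell)$. By Fubini's theorem, the left-hand side becomes $\iint_{Q_r}\Theta(|Dv|)$. The first term on the right-hand side is at most $c$ times the integral of
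\[
 (\tau Y^2+Y\Gamma)\min\{Y,\ell\}^\tau\le2\tau_o\Theta(Y)+\Theta(\Gamma/\tau_o).
\]
For this inequality we distinguished whether or not $\Gamma\le\tau_oY$. We now use \eqref{max} on each time slice, together with \eqref{mass}, and obtain
\[
 \iint_{Q_r}\Theta(|Dv|)\le c_2\tau_o\iint_{Q_s}\Theta(|Dv|)+\frac{c}{\tau_o^3(s-r)^\beta}\iint_{Q_2}\big[\Theta(\cD)+J\cD^2\big].
\]
Here $c_2=c_2(n,m,\nu,L)\ge1$. In case (A) we have $\beta=3$ and $J=0$. In case (B) we have $\beta=3+\tau_\alpha$ and
\[
 J:=\int_0^\ell\tau\lambda^{\tau-1}\min\{1,(K/\lambda)^{\tau_\alpha}\}\dd\lambda .
\]
We fix $\tau_o:=1/(2c_2)$. All integrals are finite since $\Theta(s)\le\ell^\tau s^2$. Lemma~\ref{lem:it} therefore yields
\begin{equation}\label{final}
 \iint_{Q_1}\Theta(|Dv|)\le c\iint_{Q_2}\big[\Theta(\cD)+J\cD^2\big].
\end{equation}
This holds for all $\tau\in(0,\tau_o]$ and $\ell>0$, and its proof used only $\cD\in L^2(Q_2)$.

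In case (B) with $\tau<\tau_\alpha$, we have $J\le\frac{\tau_\alpha}{\tau_\alpha-\tau}K^\tau$ and $K\le\cD$. So in both cases of (i), letting $\ell\to\infty$ in \eqref{final} and scaling back gives \eqref{main}.

For (ii), we use \eqref{final} with the exponent $\tau_o$. Then
\[
 J\le cK^{\tau_\alpha}\ell^{\tau_o-\tau_\alpha},\qquad\Theta(\cD)\le\cD^{2+\tau_\alpha}\ell^{\tau_o-\tau_\alpha}.
\]
The left-hand side of \eqref{final} is at least $\ell^{2+\tau_o}|Q_1\cap\{|Dv|>\ell\}|$. Hence
\[
 \ell^{2+\tau_\alpha}\big|Q_1\cap\{|Dv|>\ell\}\big|\le c\iint_{Q_2}\cD^{2+\tau_\alpha}\qquad\text{for all }\ell>0.
\]
Since $2+\tau_\alpha=\frac{2-\alpha}{1-\alpha}$, the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Counterexamples}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:sharp}\,(i)}
For $a\in[1,2]$ and $\delta\in[0,\frac14]$, let $z(y,s)$ be the $2\pi$-periodic solution of
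\[
 z_s=m(a+\delta z)^{1-p}z_{yy},\qquad z(y,0)=2+\sin y .
\]
We use the classical local theory of uniformly parabolic equations \cite{LSU} and the maximum principle. They give $s_o>0$ and $c_o\ge1$, depending only on $m$, such that $z$ is smooth for $0\le s\le s_o$ and
\[
 1\le z\le3,\qquad|z_y|+|z_{yy}|\le c_o,\qquad|z_y-\cos y|\le\tfrac12 .
\]
Let $0<\eps<\min\{\frac1{c_o},\frac{s_o}2\}$. Extend $z$ affinely in $s$ to the two intervals $[-\eps,0]$ and $[s_o,s_o+\eps]$, so that $z(\cdot,-\eps)=0$ and $z(\cdot,s_o+\eps)=4$. On these intervals $z_s\ge\frac1\eps\ge|z_{yy}|$. Let $\chi(s)$ be continuous, equal to $1$ on the two intervals, equal to $0$ on $[\eps,s_o-\eps]$, and affine in between. For small $r>0$ put
\[
 v:=a+\delta z\Big(\frac{x_1}r,\frac t{r^2}\Big),\qquad\Psi:=a+\chi\Big(\frac t{r^2}\Big)(v-a).
\]
We call this pair a \emph{cycle}. It begins with $v=\Psi=a$ and ends with $v=\Psi=a+4\delta$. Moreover $a\le\Psi\le v$, and $\partial_tv^p-\Delta v$ is non-negative and vanishes where $v>\Psi$.

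Fix a ball $B\Subset\Omega$. Integrating over the duration of one cycle, we have for $q\ge2$
\begin{gather*}
 \iint|Dv|^2\le c\delta^2,\qquad\iint_{\{x\in B\}}|Dv|^q\ge\tfrac1c\delta^qr^{2-q},\\
 \iint|D\Psi|^q\le c\eps(c_o/r)^q,\qquad\iint|\partial_t\Psi|\le c\delta,
\end{gather*}
where only the constant in the second estimate depends on $q$. If $\delta=\omega(r)$, then concavity gives
\[
 |\Psi(x,t)-\Psi(x',t)|\le c\delta\min\{1,|x-x'|/r\}\le c\,\omega(|x-x'|).
\]

We may assume that some $\tau$ satisfies \eqref{bad}. Choose a non-increasing sequence $\tau_j$ of such exponents, so that each $\tau$ with \eqref{bad} satisfies $\tau\ge\tau_j$ for large $j$. Then choose small $r_j$ such that
\[
 \delta_j:=\omega(r_j)\le2^{-j-3},\qquad\delta_j^{1+\tau_j}r_j^{-\tau_j}\ge4^j .
\]
In particular $\delta_j\ge r_j$. Put $k_j:=\lfloor2^{-j-2}/\delta_j\rfloor$, and choose $\eps_j$ so small that $k_j\eps_j(c_o/r_j)^j\le2^{-j}$.

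We start with $v=\Psi=1$ up to time $\frac T3$. For $j=1,2,\dots$ we then run $k_j$ consecutive cycles with parameters $\delta_j,r_j,\eps_j$. The total rise is $\sum4k_j\delta_j\le1$, so $a$ stays in $[1,2]$. The total duration is at most $c\sum k_jr_j^2\le c\sum2^{-j}r_j$, which is below $\frac T3$ if the $r_j$ are small. Afterwards we continue $v$ and $\Psi$ by their constant limit.

Both functions are continuous. Summing the above estimates shows that $Dv\in L^2$ and that $\psi=\Psi^p$ has the asserted properties. If $\tau$ satisfies \eqref{bad} and $j$ is large, the $j$-th group of cycles contributes at least
\[
 \tfrac1c2^{-j}\delta_j^{1+\tau}r_j^{-\tau}\ge\tfrac1c2^j
\]
to the integral of $|Dv|^{2+\tau}$ over $B\times(\frac T3,\frac{2T}3)$. So this integral is infinite.

It remains to check \eqref{VI}. Let $v_j$ and $\Psi_j$ be obtained by keeping $v$ and $\Psi$ constant after the $j$-th group. These functions are Lipschitz, and $\Psi_j\le\Psi$. The bounded function $\mu_j:=\partial_tv_j^p-\Delta v_j\ge0$ vanishes on $\{v_j>\Psi_j\}$. Hence $\iint\phi(V-v_j)\mu_j\ge0$ for $V\ge\Psi$. After integration by parts, this is \eqref{VI} for $v_j^p$. Since $v_j\to v$ uniformly and in $\cX$, the inequality passes to $u=v^p$.\qed

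\subsection{Proof of Theorem~\ref{thm:sharp}\,(ii)}
Here $n\ge3$ and $p>\frac{n+2}{n-2}$. Let
\[
 U(s):=(1+s^2)^{-\frac{n-2}2},\qquad a_o(s):=\frac{\int_0^sU(\sigma)^p\sigma^{n-1}\dd\sigma}{-s^{n-1}U'(s)} .
\]
Numerator and denominator are both comparable to $\min\{s^n,1\}$, so $a_o$ lies between two positive constants. For small $\varrho>0$ put
\[
 k:=\varrho^{-\frac2{p-1}},\qquad U_\varrho(x):=kU(|x|/\varrho),\qquad a(x):=a_o(|x|/\varrho),\qquad R^n:=k^2\varrho^{n-2}.
\]
Then $-\Div(aDU_\varrho)=U_\varrho^p$. As $\varrho\downarrow0$ we have $R/\varrho\to\infty$, and $R\to0$ because $p>\frac{n+2}{n-2}$.

Let $\chi$ be a standard cut-off function between $B_{R/2}$ and $B_R$. On $B_R\setminus B_{R/2}$ we have $U_\varrho\le cR^2$ and $|DU_\varrho|\le cR$. Therefore $S:=\chi U_\varrho$ solves
\begin{equation}\label{bubble}
 -\Div(aDS)=S^p+g_o-\Div F_o,
\end{equation}
where $F_o:=aU_\varrho D\chi$ and $g_o:=(\chi-\chi^p)U_\varrho^p-aD\chi\cdot DU_\varrho$ are bounded independently of $\varrho$. Moreover,
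\[
 \int\big(|DS|^2+S^{1+p}\big)\dd x\le cR^n,\qquad\int|DS|^{2+\tau}\dd x\ge\tfrac1cR^n\varrho^{-\tau}.
\]

Take disjoint cubes $C_j$ inside a compact subset of $\Omega$. Choose $\varrho_j$ so small that $|C_j|\varrho_j^{-1/j}\ge j$ and that $C_j$ contains a family of disjoint balls of radius $R_j$ covering a fixed fraction of it. Place a translate of the above configuration in each ball, and put $S=g_o=0$, $F_o=0$ and $a=a_o(1)$ elsewhere. The resulting function $S\ge0$ belongs to $W^{1,2}_0(\Omega)\cap L^{1+p}(\Omega)$ and solves \eqref{bubble} with bounded $F_o$ and $g_o$. However, $|DS|\notin L^{2+\tau}_\loc(\Omega)$ for any $\tau>0$.

Finally, $\vartheta(t):=[(1-m)(T+1-t)]^{1/(p-1)}$ satisfies $(\vartheta^p)'=-\vartheta$. So $v:=\vartheta S\in\cW$, and $u:=v^p$ solves \eqref{eq} with $\mathbf A=a(x)\xi$, $F=\vartheta F_o$ and $g=\vartheta g_o$. Testing with $\phi(V-v)$ gives \eqref{VI}, with equality.\qed

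\end{document}
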